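\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\E{\mathbb{E}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}

\begin{document}

\title{Disorder relevance in self-avoiding copolymers.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82B41, 82B44}
\keywords{Self-avoiding walk, random copolymer, selective interface, critical curve, fractional moments}
\maketitle

\begin{abstract}
We consider a self-avoiding walk with i.i.d. charges near the interface between two solvents and we compare its quenched and annealed critical curves. We prove that the two curves are different at every positive coupling, on the honeycomb lattice and on $\mathbb{Z}^d$, $d\geq 5$. Just below the annealed curve we also show that the quenched path spends only $O(\sqrt N)$ of its $N$ steps in the solvent that the annealed path selects.
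\end{abstract}

\section{Introduction}

A copolymer is a chain whose monomers have different affinities for two solvents. We model the chain by a self-avoiding walk, which until Section \ref{hypercubic} lives on the honeycomb lattice. We draw the lattice with one third of its edges vertical. The interface is a horizontal line $\cH_0$ through midpoints of vertical edges, and $o$ is the upper end of one of these edges. Let $\mathcal{W}_N$ be the set of self-avoiding paths $\gamma=(\gamma_1,\dots,\gamma_N)$ with $\gamma_1=o$. We set $\Delta_i=1$ if $\gamma_i$ lies below $\cH_0$ and $\Delta_i=0$ otherwise.

The affinities are i.i.d. charges $(\omega_i)_{i\geq1}$ with law $\mathbb{P}$. We assume throughout that
\[
\E[\omega_1]=0,\qquad \E[\omega_1^2]=1,\qquad \Lambda(t):=\log\E[e^{-t\omega_1}]<\infty\quad\text{for all } t\geq0 .
\]
Given a coupling $\lambda>0$ and an asymmetry $h\in\mathbb{R}$, the law of the copolymer is
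\[
P_{N,\omega}^{\lambda,h}(\gamma):=\frac{x^N}{Z_{N,\omega}^{\lambda,h}}\exp\Big(-2\lambda\sum_{i=1}^N(\omega_i+h)\Delta_i\Big),\qquad \gamma\in\mathcal{W}_N .
\]
Here $Z_{N,\omega}^{\lambda,h}$ is the partition function and $x$ is the inverse of the connective constant. On the honeycomb lattice $x=1/\sqrt{2+\sqrt2}$, see \cite{DCS}. The quenched free energy and the quenched critical curve are
\[
F(\lambda,h):=\limsup_{N\to\infty}\frac1N\log Z_{N,\omega}^{\lambda,h},\qquad h_c(\lambda):=\inf\{h\colon F(\lambda,h)=0\}.
\]
By the zero--one law $F$ is not random, and it is nonincreasing in $h$. It is nonnegative because the path may stay in the upper solvent, see Proposition \ref{counting}. For $h>h_c(\lambda)$ the copolymer is called {\it delocalized}. The same proposition shows that $N^{-1}\log\E Z_{N,\omega}^{\lambda,h}$ converges to $\max\{0,\Lambda(2\lambda)-2\lambda h\}$. Hence the annealed critical curve is
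\[
h_a(\lambda):=\frac{\Lambda(2\lambda)}{2\lambda},
\]
and $h_c\leq h_a$. Our question is whether this inequality is strict.

The answer is known when the path is directed, as in \cite{GHLO}, \cite{BdH}, so that its returns to the interface form a renewal process. Toninelli \cite{T1} introduced fractional moment bounds for this model and obtained a strict inequality for large $\lambda$ and unbounded charges. Bodineau, Giacomin, Lacoin and Toninelli \cite{BGLT} obtained it for every $\lambda>0$. Toninelli \cite{T2} then showed that the two curves have different slopes at the origin, and a variational approach was developed in \cite{BdHO}. These results need the excursion lengths to have a polynomial tail. For a slowly varying tail the curves coincide, see \cite{BG}, \cite{BGL}. A survey is given in \cite{CGT}.

The self-avoiding model was studied on $\mathbb{Z}^d$ by Maritan, Riva and Trovato \cite{MRT}, Martin, Causo and Whittington \cite{MCW}, and Madras and Whittington \cite{MW}; see also the review \cite{SW}. In these works the interface is a lattice hyperplane, while we place it between two layers so that each monomer lies in one of the solvents. They establish a localization transition and qualitative properties of the phase boundary. To our knowledge, the strict inequality $h_c<h_a$ has not been obtained in the literature for the self-avoiding model, on any of these lattices or at any coupling. Our first result is the following.

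\begin{theorem}\label{Thm1}
On the honeycomb lattice there are absolute constants $\theta\in(0,1)$ and $c,C>0$ such that the following hold for every $\lambda>0$.

A. Let $g(\lambda):=\Lambda(2\lambda)-\theta^{-1}\Lambda(2\theta\lambda)$, which is positive. Then
\[
h_c(\lambda)\leq h_a(\lambda)-\frac{c}{\lambda}\min\{g(\lambda),1\}^{C}<h_a(\lambda).
\]

B. We also have $h_c(\lambda)\leq h_a(\theta\lambda)+C/\lambda$.
\end{theorem}

The positivity of $g$ follows from the strict convexity of $\Lambda$. Since $g(\lambda)\sim2(1-\theta)\lambda^2$ as $\lambda\downarrow0$, the gap in part A is at least a power of $\lambda$ at weak coupling. We do not obtain a gap of order $\lambda$, as \cite{T2} does for directed paths. Part B is of interest at strong coupling. For Gaussian charges $h_a(\lambda)=\lambda$, and it gives $\limsup_{\lambda\to\infty}h_c(\lambda)/h_a(\lambda)\leq\theta$.

Our second result describes the path. Let $h^*(\lambda)<h_a(\lambda)$ be the smaller of the two upper bounds on $h_c(\lambda)$ in Theorem \ref{Thm1}.

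\begin{theorem}\label{Thm2}
If $h>h^*(\lambda)$, there is a constant $K$ such that, $\mathbb{P}$-a.s., for all large $N$,
\[
P_{N,\omega}^{\lambda,h}\Big(\sum_{i=1}^N\Delta_i>K\sqrt N\Big)\leq e^{-\sqrt N}.
\]
\end{theorem}

For $h<h_a(\lambda)$ the annealed chain has all but $O(\sqrt N)$ of its monomers in the {\it lower} solvent. Thus, when $h^*(\lambda)<h<h_a(\lambda)$, the quenched and the annealed chains select opposite solvents.

Our third result concerns $\mathbb{Z}^d$. There $o$ is the origin and the interface is the hyperplane on which the first coordinate equals $-1/2$. An {\it arch} is a self-avoiding path from $o$ that stays above the interface and ends at another vertex with first coordinate $0$. We write $|\gamma|$ for the number of vertices of $\gamma$ and we consider the condition
\begin{equation}\label{T}
\sum_{\gamma\text{ arch}}x^{|\gamma|}\,|\gamma|^{2\alpha}<\infty\qquad\text{for some }\alpha>0 .
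\end{equation}

\begin{theorem}\label{Thm3}
On $\mathbb{Z}^d$, $d\geq5$, we have $h_c(\lambda)<h_a(\lambda)$ for every $\lambda>0$. The same holds in any dimension $d\geq2$ in which \eqref{T} is valid.
\end{theorem}

We do not prove \eqref{T} on $\mathbb{Z}^2$, $\mathbb{Z}^3$ or $\mathbb{Z}^4$, so on these lattices our result is conditional. On the honeycomb lattice \eqref{T} follows from the work of Krachun and Panagiotis \cite{KP}.

Let us describe the proof. As in \cite{T1}, \cite{BGLT}, we bound a fractional moment of the partition function by summing over the times at which the path crosses a line. The difficulty is that the excursions avoid each other and so do not form a renewal process. If we ignore their interaction, we lose a constant factor at each crossing, and weak disorder cannot pay for this. We therefore cut the path along a line whose depth depends on the path. Either some line is crossed rarely compared with the time spent below it, and the disorder pays for its crossings, or the time spent below a line decays exponentially with its depth. In the second case the crossings of a deep line are paid for by entropic repulsion. To quantify this repulsion we attach polygons to the path. The idea of modifying a path at its contacts with a wall is due to Hammersley, Torrie and Whittington \cite{HTW}, and polygon insertion was used in \cite{DCKY}, \cite{DGHM}. Fractional moments were applied to self-avoiding walk with disorder in the bulk by Lacoin \cite{L}.

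The paper is organized as follows. Section \ref{notation} fixes the notation and collects the estimates on the homogeneous walk. Part B of Theorem \ref{Thm1} is proved in Section \ref{large} and part A in Section \ref{every}. Theorem \ref{Thm2} is proved in Section \ref{paths} and Theorem \ref{Thm3} in Section \ref{hypercubic}.

A word on constants. The letters $c,C$ denote positive constants that depend only on the lattice and may change from line to line. Further dependence is shown by a subscript, as in $C_J$. The constants $K_1,K_2,b,p$ keep their values once they are chosen.

\section{Notation and preliminary results.}\label{notation}

We scale the honeycomb lattice so that its edges have length $1/\sqrt3$. For $j\in\mathbb{Z}$, let $\cH_j$ be the horizontal line at signed height $j\sqrt3/2$ above $\cH_0$. These lines meet the lattice only at midpoints of vertical edges, and the reflection in each of them preserves the lattice. The vertices between $\cH_{r-1}$ and $\cH_r$ form {\it row} $r$. A row is a zigzag path whose consecutive vertices are at horizontal distance $1/2$. Every vertex has two edges in its row and one vertical edge. We call it {\it low} if its vertical edge points down, and {\it high} otherwise. Lattice translations act transitively on the low vertices, and $o$ is a low vertex of row $1$.

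All paths and polygons are self-avoiding, and $|\gamma|$ is the number of vertices of $\gamma$. The {\it weight} of a collection of paths or polygons is the sum of $x^{|\gamma|}$ over it. Let $c_n$ be the number of paths with $n$ vertices and a given starting point. Let $H_n$ be the set of paths in $\mathcal{W}_n$ that stay above $\cH_0$.

\begin{proposition}\label{counting}
For every $n\geq1$ we have $x^nc_n\leq e^{C\sqrt n}$ and $x^n|H_n|\geq e^{-C\sqrt n}$.
\end{proposition}

\begin{proof}
The first bound is that of Hammersley and Welsh. A stronger version for the honeycomb lattice is \cite[Theorem 1.3]{DGHM}.

For the second, take a path with $2n+2$ vertices. If it has no low vertex in its lowest row, then it uses no edge of that row, so only its ends can lie there. In this case we delete the ends that do. What remains has at least $2n$ vertices and has a low vertex in its lowest row. Reading $n$ vertices from this one, in a suitable direction, we find a translate of a member of $H_n$. The original path is determined by this member, its position and direction, and the two remaining portions. Hence
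\[
c_{2n+2}\leq Cn\,|H_n|\max_{0\leq m\leq n+2}c_{m+1}\,c_{n+3-m}.
\]
Submultiplicativity gives $c_{2n+2}\geq x^{-2n-1}$, and we conclude by the first bound.
\end{proof}

\begin{definition}
An arch is a path that starts at $o$, stays above $\cH_0$, and ends at a low vertex of row $1$ different from $o$. We denote by $a(n)$ the weight of the arches with $n$ vertices, and we set $A:=\sum_na(n)$.
\end{definition}

Let $A_T$ be the weight of the arches contained in rows $1,\dots,T$. For odd $T$, consider the equilateral triangle of side $T$ that lies above $\cH_0$ and has its base on $\cH_0$, centered below $o$. Let $A_T^\triangle$ be the weight of the arches contained in it. We will use the following known estimates.

\begin{theorem}[\cite{DCS}, \cite{GM}, \cite{KP}]\label{known}
There is $\varepsilon>0$ such that
\[
\frac cT\leq1-\cos\big(\tfrac{3\pi}8\big)A_T\leq CT^{-\varepsilon},\qquad 0\leq1-\cos\big(\tfrac{3\pi}8\big)A^\triangle_T\leq CT^{-\varepsilon}.
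\]
\end{theorem}

Indeed, by the parafermionic identities, the two differences are equal to $B_T$ and $\cos(\pi/8)D_T$, where $B_T$ and $D_T$ are the weights of the paths that cross the strip and the triangle; see \cite{GM} and \cite[Section 2]{KP}. The bound $B_T\geq c/T$ is from \cite{DCS}. The polynomial decay of $D_T$, and hence of $B_T$, is proved in \cite[Theorem 2 and Section 3]{KP}.

\begin{proposition}\label{arches}
We have $A=1/\cos(3\pi/8)$. The arches that visit row $T+1$ have weight at least $c/T$. For $R\geq1$, the arches of diameter larger than $R$ have weight at most $CR^{-\varepsilon}$. Moreover, \eqref{T} holds with $\alpha=\varepsilon/8$.
\end{proposition}

\begin{proof}
The first statement follows by letting $T\to\infty$ in Theorem \ref{known}. The next two follow by considering $A-A_T$ and $A-A_T^\triangle$. An arch of diameter at most $R$ has at most $CR^2$ vertices. Therefore $\sum_{m\geq n}a(m)\leq Cn^{-\varepsilon/2}$, which gives \eqref{T}.
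\end{proof}

We now fix $\theta:=2/(2+\alpha)$. For every nonnegative sequence $(f(n))_{n\geq1}$, H\"older's inequality gives
\begin{equation}\label{holder}
\sum_nf(n)^\theta\leq\Big(\sum_nn^\alpha f(n)\Big)^\theta\Big(\sum_nn^{-2}\Big)^{1-\theta}.
\end{equation}
In particular $K_1:=1+\sum_na(n)^\theta$ is finite.

We write $Z_N$ for $Z_{N,\omega}^{\lambda,h}$ and we set
\[
W_i:=e^{-2\lambda(\omega_i+h)},\qquad u:=\Lambda(2\lambda)-2\lambda h=2\lambda\,(h_a(\lambda)-h).
\]
Then $Z_N=\sum_{\gamma\in\mathcal{W}_N}x^N\prod_{i\colon\Delta_i=1}W_i$, and
\begin{equation}\label{moments}
\log\E[W_1]=u,\qquad \log\E[W_1^\theta]=2\theta\lambda\,(h_a(\theta\lambda)-h)=\theta\,(u-g(\lambda)).
\end{equation}
Both parts of Theorem \ref{Thm1} will be obtained through the next observation.

\begin{lemma}\label{BC}
Suppose that, for some $K<\infty$,
\begin{equation}\label{goal}
\E[Z_N^\theta]\leq e^{K\sqrt N}\qquad\text{for all }N\geq1 .
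\end{equation}
Then $\mathbb{P}$-a.s. $Z_N\leq e^{(K+1)\sqrt N/\theta}$ for all large $N$. In particular $h\geq h_c(\lambda)$.
\end{lemma}

\begin{proof}
By Markov's inequality the bound fails with probability at most $e^{-\sqrt N}$, and the Borel--Cantelli lemma applies.
\end{proof}

Note that if \eqref{goal} holds for some $h$, then it holds for every larger $h$.

\begin{definition}\label{pattern}
Let $j\geq0$ and $\gamma\in\mathcal{W}_N$. The pattern of $\gamma$ at depth $j$ is the sequence $\tau=(\tau_1<\dots<\tau_k)$ of the times $t$ at which the edge $(\gamma_t,\gamma_{t+1})$ crosses $\cH_{-j}$. We set $\tau_0=0$, $\tau_{k+1}=N$ and $\ell_i=\tau_{i+1}-\tau_i$. For $0\leq i\leq k$, the $i^{th}$ piece of $\gamma$ is $(\gamma_t)_{\tau_i<t\leq\tau_{i+1}}$. We denote by $L(\tau)$ the set of times that belong to pieces with odd index.
\end{definition}

The pieces with even index lie above $\cH_{-j}$ and those with odd index lie below it. The first vertex of each piece is determined by the preceding piece. For $1\leq i\leq k-1$, the $i^{th}$ piece is a translate of an arch or of the mirror image of an arch. Finally, a pattern with $k\geq1$ is determined by $\tau_1$ and $\ell_1,\dots,\ell_{k-1}$.

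\section{Inequality of critical curves for large $\lambda$.}\label{large}

In this section we prove part B of Theorem \ref{Thm1}. The argument is that of \cite{T1}, applied to the weights of arches. We use patterns at depth $0$. If $m(\tau)$ is the weight of the paths in $\mathcal{W}_N$ with pattern $\tau$, then
\[
Z_N=\sum_\tau m(\tau)\prod_{t\in L(\tau)}W_t .
\]
We drop the avoidance between different pieces and use Proposition \ref{counting} for the first and the last of them. This gives
\[
m(\tau)\leq e^{C\sqrt N}\prod_{i=1}^{k-1}a(\ell_i).
\]
Suppose that $h\geq h_a(\theta\lambda)+\log(2K_1)/(\theta\lambda)$. By \eqref{moments} we then have $\E[W_1^\theta]\leq(2K_1)^{-2}$. We also have $|L(\tau)|\geq k/2$. Since $(\sum_iy_i)^\theta\leq\sum_iy_i^\theta$ for nonnegative $y_i$, it follows that
\begin{align*}
\E[Z_N^\theta]&\leq\sum_\tau m(\tau)^\theta\,\E[W_1^\theta]^{|L(\tau)|}\\
&\leq e^{C\sqrt N}\Big(1+N\sum_{k\geq1}(2K_1)^{-k}K_1^{k-1}\Big)\leq(1+N)\,e^{C\sqrt N}.
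\end{align*}
Thus \eqref{goal} holds, and part B follows from Lemma \ref{BC}.\hfill$\Box$

\section{Inequality of critical curves for every $\lambda$.}\label{every}

In this section we prove part A of Theorem \ref{Thm1}. The previous computation loses a constant factor at every crossing, and this loss is real, since $A>1$. We will remove it by inserting a factor $e^{-b}$ at every crossing of a suitable line. The price is a small reward for the vertices that lie near this line or below it. The reward below the line will be absorbed by the disorder. The reward above it will be absorbed by the following estimate.

For a path $\gamma$ that stays above $\cH_0$, let $V_J(\gamma)$ be the number of its vertices in rows $1,\dots,J$.

\begin{proposition}\label{repulsion}
There is $p\geq1$ such that, for every integer $J\geq2$, the following hold with $\delta_J:=J^{-p}$.

(i) We have $\sum_{\gamma\text{ arch}}x^{|\gamma|}e^{2\delta_JV_J(\gamma)}\leq2A$.

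(ii) For every $n\geq1$ and every vertex $v$ above $\cH_0$, the sum of $x^ne^{\delta_JV_J(\gamma)}$ over the paths with $n$ vertices that start at $v$ and stay above $\cH_0$ is at most $e^{C_J\sqrt n}$.
\end{proposition}

We postpone the proof to Section \ref{proof repulsion}. The important point is that $\delta_J$ decays only polynomially. Let us set
\[
a_J(n):=\sum_{\gamma\text{ arch},\,|\gamma|=n}x^ne^{\delta_JV_J(\gamma)}\geq a(n).
\]
By the Cauchy--Schwarz inequality, part (i) and \eqref{T}, the sum $\sum_nn^\alpha a_J(n)$ is bounded uniformly in $J$. Therefore \eqref{holder} shows that
\[
K_2:=1+\sup_{J\geq2}\sum_na_J(n)^\theta<\infty .
\]
We fix $b\geq1$ such that $e^{-b\theta}K_2\leq1/2$.

We now choose the line. For $\gamma\in\mathcal{W}_N$ and $j\geq0$, let $t_j$ be the number of vertices of $\gamma$ below $\cH_{-j}$. Let $s_j:=t_0-t_j$ be the number of its vertices between $\cH_{-j}$ and $\cH_0$, and let $n_j$ be the number of its edges that cross $\cH_{-j}$.

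\begin{lemma}\label{line}
Let $\eta\in(0,1)$ and $J\geq2$ be such that $\kappa:=2e^{-\eta J}\leq1$. For every $\gamma\in\mathcal{W}_N$ there is $j\in\{0,\dots,J\}$ with
\[
n_j\leq\eta\,t_j+\kappa\,s_j .
\]
\end{lemma}

\begin{proof}
Distinct edges that cross $\cH_{-j}$ have distinct lower ends, and these lie in row $-j$. Hence $n_j\leq t_j-t_{j+1}$. If $n_j\leq\eta t_j$ for some $j<J$, we are done. Otherwise $t_{j+1}\leq(1-\eta)t_j$ for all $j<J$, so that $t_J\leq e^{-\eta J}t_0\leq t_0/2$. Then $t_0\leq2s_J$, and $n_J\leq t_J\leq\kappa s_J$.
\end{proof}

\begin{proposition}\label{fractional}
Let $\eta,J,\kappa$ be as in Lemma \ref{line}, and suppose that
\begin{equation}\label{conditions}
u+b\eta\leq g(\lambda)\qquad\text{and}\qquad u+b\kappa\leq\delta_J .
\end{equation}
Then \eqref{goal} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{line} we have $Z_N\leq\sum_{j=0}^JZ_N^{(j)}$, where
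\[
Z_N^{(j)}:=\sum_{\gamma\in\mathcal{W}_N}x^N\,e^{b(\eta t_j+\kappa s_j-n_j)}\prod_{t\colon\Delta_t=1}W_t .
\]
Fix $j$ and decompose according to the pattern $\tau$ at depth $j$. A path with pattern $\tau=(\tau_1,\dots,\tau_k)$ has $n_j=k$ and $t_j=|L(\tau)|$, and $\Delta_t=1$ for all $t\in L(\tau)$. The times $t\notin L(\tau)$ with $\Delta_t=1$ are those counted by $s_j$. Therefore
\[
Z_N^{(j)}=\sum_\tau e^{-bk}\,Y_\tau\prod_{t\in L(\tau)}\big(e^{b\eta}W_t\big),
\]
where
\[
Y_\tau:=\sum_{\gamma\text{ with pattern }\tau}x^N\prod_{t\notin L(\tau),\,\Delta_t=1}\big(e^{b\kappa}W_t\big).
\]
The variable $Y_\tau$ is independent of $(W_t)_{t\in L(\tau)}$. By \eqref{moments} and the first condition in \eqref{conditions}, we have $\E[(e^{b\eta}W_1)^\theta]\leq1$. Applying Jensen's inequality to $Y_\tau$, we obtain
\begin{equation}\label{patternsum}
\E\big[(Z_N^{(j)})^\theta\big]\leq\sum_\tau e^{-b\theta k}\,(\E Y_\tau)^\theta .
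\end{equation}
The second condition in \eqref{conditions} gives
\[
\E Y_\tau=\sum_{\gamma\text{ with pattern }\tau}x^Ne^{(u+b\kappa)s_j}\leq\sum_{\gamma\text{ with pattern }\tau}x^Ne^{\delta_Js_j}.
\]
The vertices counted by $s_j$ belong to pieces with even index, and they lie in the first $j\leq J$ rows above $\cH_{-j}$. We now drop the avoidance between different pieces. For $1\leq i\leq k-1$, the $i^{th}$ piece contributes at most $a_J(\ell_i)$. The first and the last piece contribute at most $e^{C_J\sqrt N}$, by Proposition \ref{repulsion} (ii) and Proposition \ref{counting}. Hence
\[
\E Y_\tau\leq e^{C_J\sqrt N}\prod_{i=1}^{k-1}a_J(\ell_i).
\]
We insert this in \eqref{patternsum} and use the choice of $b$ to get
\[
\E\big[(Z_N^{(j)})^\theta\big]\leq e^{C_J\sqrt N}\Big(1+N\sum_{k\geq1}e^{-b\theta k}K_2^{k-1}\Big)\leq(1+N)\,e^{C_J\sqrt N}.
\]
Summing over $j=0,\dots,J$ gives \eqref{goal}.
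\end{proof}

{\bf Proof of Theorem \ref{Thm1}, part A.} Let $J_0\geq2$ be such that $4bJ^pe^{-\sqrt J}\leq1$ for all $J\geq J_0$. Put $\bar g:=\min\{g(\lambda),1\}$ and choose
\[
\eta:=\frac{\bar g}{2b},\qquad J:=\max\{J_0,\lceil\eta^{-2}\rceil\},\qquad u:=\frac{\delta_J}{2},
\]
that is, $h=h_a(\lambda)-\delta_J/(4\lambda)$. Since $\eta J\geq\sqrt J$, we have
\[
b\kappa\leq2be^{-\sqrt J}\leq\delta_J/2 .
\]
This shows that $\kappa\leq1$, and it gives the second condition in \eqref{conditions}. The first condition holds because $b\eta=\bar g/2$ and $u\leq1/(2J)\leq\eta^2/2\leq\bar g/2$. By Proposition \ref{fractional} and Lemma \ref{BC},
\[
h_c(\lambda)\leq h_a(\lambda)-\frac{J^{-p}}{4\lambda}.
\]
Since $J\leq C\bar g^{-2}$, this is the claimed bound.\hfill$\Box$

\subsection{Proof of Proposition \ref{repulsion}.}\label{proof repulsion}
A path that often comes close to $\cH_0$ offers many places where a polygon can be hung from it, reaching below $\cH_0$. We will show that this would create too much weight. We first need enough tall polygons.

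\begin{lemma}\label{polygons}
There is $p_0$ such that for every $J\geq2$ there is a set $\cP$ of polygons, no two of which are translates of each other, with the following properties. Each of them meets more than $J$ rows and has diameter at most $J^{p_0}$, and the weight of $\cP$ is at least $J^{-p_0}$.
\end{lemma}

\begin{proof}
By Proposition \ref{arches} we can choose $R$, equal to a fixed power of $J$, so that the arches that visit row $J+1$ and have diameter at most $R$ have weight at least $c/J$. Let $G(k)$ be the weight of those among them that end at horizontal displacement $k$ from $o$. Here $k$ is an integer with $|k|\leq R$.

Take two such arches with the same $k$, reflect the second one in $\cH_0$, and join their ends by the two vertical edges. The result is a polygon through $o$ that meets more than $J$ rows and has diameter at most $2R+1$. Different pairs give different polygons, so their total weight is
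\[
\sum_kG(k)^2\geq\frac{(c/J)^2}{2R+1}.
\]
Each of these polygons has at most $CR^2$ vertices, and hence at most $CR^2$ translates through $o$. Keeping one polygon from each translation class, we retain a weight of at least $cJ^{-2}R^{-3}$. As $J\geq2$, the constants can be absorbed in a power of $J$.
\end{proof}

Fix $J$ and $\cP$, and let $w:=\lceil J^{p_0}\rceil+2$. Let $\gamma$ be a path that stays above $\cH_0$. A vertex $v$ of $\gamma$ is called a {\it foot} if it lies in one of the rows $1,\dots,J$ and no vertex of $\gamma$ within horizontal distance $2w$ of $v$ lies in a lower row. By a fixed rule, we select a maximal set $S(\gamma)$ of feet whose horizontal distance is larger than $4w$ from each other and larger than $2w$ from both ends of $\gamma$. We claim that
\begin{equation}\label{feet}
V_J(\gamma)\leq13wJ^2\,(|S(\gamma)|+2).
\end{equation}
Indeed, start from a vertex counted by $V_J$ and keep moving to a vertex of $\gamma$ in a lower row within horizontal distance $2w$. After at most $J-1$ moves we reach a foot. By maximality, this foot is within horizontal distance $4w$ of $S(\gamma)$ or of an end of $\gamma$. So the initial vertex is within horizontal distance $2w(J+1)\leq3wJ$ of one of $|S(\gamma)|+2$ points. Each row has at most $12wJ+1$ vertices within this distance of a given point, and \eqref{feet} follows.

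{\bf Attaching a polygon.} Let $v\in S(\gamma)$ lie in row $r$ and let $P\in\cP$. The vertex $v$ is not an end of $\gamma$, so $\gamma$ contains an edge of row $r$ at $v$. Let $y$ be the high end of this edge, and let $f$ be the hexagon whose top vertex is $y$. The three upper vertices of $f$ are $y$ and its two low neighbors in row $r$. The three lower vertices are in row $r-1$, and they do not belong to $\gamma$ because $v$ is a foot. If a low neighbor of $y$ in $f$ belongs to $\gamma$, then it is not an end of $\gamma$ and it cannot use its vertical edge, so it is joined to $y$ in $\gamma$. Hence $\gamma$ meets $f$ exactly in a subpath $\pi$ that contains $y$ and has one or two edges.

The polygon $P$ has an edge in its top row. Choose one such edge by a fixed rule, and translate $P$ so that the low end of this edge becomes the bottom vertex of $f$. The top row of $P$ is now row $r-1$. A high vertex of $P$ in this row must use both of its edges in the row. Hence $P$ also meets $f$ exactly in a subpath with one or two edges. Moreover, $P$ and $f$ lie within horizontal distance $w-1$ of $v$, so $P$ is disjoint from $\gamma$.

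Consequently, the symmetric difference of the edge sets of $f$ and $P$ is a polygon that meets $\gamma$ exactly in $\pi$. We replace $\pi$ by the other arc of this polygon, which we call the {\it detour} at $v$. The result is a path with the same ends as $\gamma$ and at most $|\gamma|+|P|+2$ vertices. The detour stays within horizontal distance $w-1$ of $v$. It goes below $\cH_0$, since $r\leq J$ and $P$ meets more than $J$ rows. It stays above $\cH_{-2w}$, since $r\geq1$ and $P$ meets at most $2w$ rows.

The detours at different points of $S(\gamma)$ lie in disjoint vertical slabs. Therefore, for every $S'\subset S(\gamma)$ and every choice of polygons $(P_v)_{v\in S'}$, we can make all these replacements simultaneously. We call the resulting path $\gamma'$ an {\it extension} of $\gamma$.

\begin{lemma}\label{insertion}
Let $\cA$ be a collection of paths that stay above $\cH_0$, let $\cA'$ be the set of all their extensions, and let $q:=x^2J^{-p_0}/(9wJ)$. Then
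\[
\sum_{\gamma\in\cA}x^{|\gamma|}(1+q)^{|S(\gamma)|}\leq\sum_{\gamma'\in\cA'}x^{|\gamma'|}.
\]
\end{lemma}

\begin{proof}
Expanding the power and using Lemma \ref{polygons}, we bound the left side by
\[
\sum_{\gamma\in\cA}\ \sum_{S'\subset S(\gamma)}\ \sum_{(P_v)_{v\in S'}}x^{|\gamma|}\prod_{v\in S'}\frac{x^{|P_v|+2}}{9wJ}\leq\sum_{(\gamma,S',(P_v))}\frac{x^{|\gamma'|}}{(9wJ)^{|S'|}}.
\]
It is thus enough to show that $\gamma'$ determines $k:=|S'|$, and that it arises from at most $(9wJ)^k$ triples $(\gamma,S',(P_v))$.

The vertices of $\gamma'$ below $\cH_0$ all belong to detours, and every detour has such vertices. Two of them belong to the same detour if and only if their horizontal distance is at most $2w$. Hence $\gamma'$ determines $k$ and one vertex of each detour. The top vertex of the corresponding hexagon $f$ is a high vertex in rows $1,\dots,J$ within horizontal distance $w$ of that vertex. This leaves at most $3wJ$ choices for $f$, and then three choices for $\pi$.

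Once $f$ and $\pi$ are known, the detour is the portion of $\gamma'$ between the ends of $\pi$. Replacing all detours by the paths $\pi$ recovers $\gamma$. The hexagons identify $S'$ inside $S(\gamma)$. Finally, $P_v$ is the symmetric difference of $f$ and the polygon formed by $\pi$ and the detour.
\end{proof}

Set $\sigma:=\log(1+q)/(13wJ^2)$. Since $q\leq1$, inequality \eqref{feet} and Lemma \ref{insertion} give
\begin{equation}\label{comparison}
\sum_{\gamma\in\cA}x^{|\gamma|}e^{\sigma V_J(\gamma)}\leq4\sum_{\gamma'\in\cA'}x^{|\gamma'|}.
\end{equation}
We choose $p\geq1$ such that $\delta_J=J^{-p}\leq\sigma/(20w)$ for all $J\geq2$. This is possible because $w$ and $1/q$ are bounded by powers of $J$.

{\bf Proof of (i).} Let $\cA$ be the set of all arches and let $\gamma'\in\cA'$. We prolong $\gamma'$ downwards at both ends, by translates of a fixed path that has two vertices in each of the rows $0,-1,\dots,1-2w$, horizontal width $1/2$, and ends at a low vertex. The two added paths are disjoint, because the ends of an arch are at horizontal distance at least $1$. They avoid the detours, which are at horizontal distance more than $w$ from the ends.

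The new path has $|\gamma'|+8w$ vertices and stays above $\cH_{-2w}$. It is a translate of an arch, and it determines $\gamma'$. Hence the weight of $\cA'$ is at most $x^{-8w}A$. Since $x>1/2$, \eqref{comparison} yields
\[
\frac1A\sum_{\gamma\text{ arch}}x^{|\gamma|}e^{\sigma V_J(\gamma)}\leq4x^{-8w}\leq2^{10w}.
\]
We apply Jensen's inequality to the probability measure $x^{|\gamma|}/A$ and the concave function $t\mapsto t^{1/(10w)}$. Since $2\delta_J\leq\sigma/(10w)$, this gives (i).

{\bf Proof of (ii).} Let $\cA$ be the set of paths with $n$ vertices that start at $v$ and stay above $\cH_0$. Their extensions start at $v$ and have at most $C_Jn$ vertices. By Proposition \ref{counting}, the right side of \eqref{comparison} is at most $4\sum_{m\leq C_Jn}x^mc_m\leq e^{C_J\sqrt n}$. Since $\delta_J\leq\sigma$, the proof is complete.\hfill$\Box$

\section{Path delocalization.}\label{paths}

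In this section we prove Theorem \ref{Thm2}. We showed in Sections \ref{large} and \ref{every} that \eqref{goal} holds at $h^*=h^*(\lambda)$. By Lemma \ref{BC} there is $K'$ such that, $\mathbb{P}$-a.s., $Z_{N,\omega}^{\lambda,h^*}\leq e^{K'\sqrt N}$ for all large $N$.

Let $h>h^*$. The paths with $\sum_i\Delta_i>m$ contribute at most $e^{-2\lambda(h-h^*)m}Z_{N,\omega}^{\lambda,h^*}$ to $Z_{N,\omega}^{\lambda,h}$. On the other hand $Z_{N,\omega}^{\lambda,h}\geq x^N|H_N|\geq e^{-C\sqrt N}$, by Proposition \ref{counting}. Therefore, for all large $N$,
\[
P_{N,\omega}^{\lambda,h}\Big(\sum_{i=1}^N\Delta_i>m\Big)\leq\exp\big((K'+C)\sqrt N-2\lambda(h-h^*)m\big).
\]
The theorem follows with $K=(K'+C+1)/(2\lambda(h-h^*))$.\hfill$\Box$

\section{Hypercubic lattices.}\label{hypercubic}

In this section we prove Theorem \ref{Thm3}. We call the first coordinate vertical. Row $r$ is the set of vertices with first coordinate $r-1$, and $\cH_r$ is the hyperplane halfway between rows $r$ and $r+1$. Horizontal distance is the sup-distance in the other $d-1$ coordinates.

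\subsection{Condition \eqref{T} implies the strict inequality.}
On $\mathbb{Z}^d$, Proposition \ref{counting} is the classical theorem of Hammersley and Welsh \cite[Section 3.1]{MS}. We assume \eqref{T} and define $\theta$ from $\alpha$ as before. The remarks after Definition \ref{pattern} remain valid. So does Lemma \ref{line}, since each vertex has only one upward edge.

We will prove Proposition \ref{repulsion}, with one exponent $p$, for all $J$ in an infinite set $\mathcal{J}$. We then take the supremum over $J\in\mathcal{J}$ in the definition of $K_2$. The proof of Proposition \ref{fractional} is unchanged. In the proof of Theorem \ref{Thm1}, part A, we take any $J\in\mathcal{J}$ with $J\geq\max\{J_0,\eta^{-2}\}$, and we obtain $h_c(\lambda)\leq h_a(\lambda)-J^{-p}/(4\lambda)$.

{\bf The polygons.} Let $b_n$ be the number of $n$-step bridges. It is known that $\sum_nb_nx^n=\infty$, see \cite[Section 3.1]{MS}, so $b_nx^n\geq n^{-2}$ for infinitely many $n$. By \cite[Theorem 3.2.4]{MS}, there are at least $cn^{-d-2}b_n^2$ polygons with $2n+2$ vertices through a given edge. For these values of $n$, the translation classes of polygons with $2n+2$ vertices therefore have weight at least $cn^{-d-7}$. We let $\mathcal{J}$ be the set of the corresponding values $J=\lfloor n^{1/d}\rfloor\geq2$.

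Since $2n+2>J^d$, each such polygon meets more than $J$ lattice hyperplanes orthogonal to some coordinate axis. We apply a symmetry of the lattice that makes this axis vertical. The top row of the polygon contains a horizontal edge, and a further symmetry makes it parallel to any prescribed horizontal axis. These operations reduce the weight by at most a constant factor. Thus Lemma \ref{polygons} holds for $J\in\mathcal{J}$, with one family for each horizontal axis, all of whose members have a top edge parallel to that axis.

{\bf The insertion.} Feet and the set $S(\gamma)$ are defined as before. A vertex $v\in S(\gamma)$ is not an end of $\gamma$ and cannot use its downward edge, so it is an end of a horizontal edge $\pi$ of $\gamma$. We take $P$ from the family that corresponds to the direction of $\pi$, and we translate it so that its chosen top edge lies directly below $\pi$. The unit square that contains these two edges plays the role of $f$. It meets $\gamma$ exactly in $\pi$ and it meets $P$ exactly in one edge, so the detour is defined as before and has the same properties.

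The arguments for \eqref{feet} and Lemma \ref{insertion} now apply, with the counts $13wJ^2$ and $9wJ$ both replaced by $(CwJ)^d$. In the proof of (i) we prolong the two ends by vertical segments with $2w$ vertices each. The bound $2^{10w}$ becomes $2^{Cw}$, and we take $\delta_J\leq\sigma/(2Cw)$. The proof of (ii) is unchanged. This proves Proposition \ref{repulsion} for $J\in\mathcal{J}$.

\subsection{Condition \eqref{T} holds for $d\geq5$.}
Here it is convenient to count steps, and to give weight $x^n$ to a walk with $n$ steps. Let $E_n$ be the expectation under the uniform law on $n$-step self-avoiding walks from the origin, and let $Y_i$ be the first coordinate at time $i$. We use the following results, valid for $d\geq5$. By Hara and Slade \cite{HS}, the weight of all $n$-step walks is at most $C$, the mean square displacement is at most $Cn$, and the diffusively rescaled walk converges in law to a nondegenerate Brownian motion. By Hara \cite{H}, the weight of all walks from $0$ to $z$ is at most $C(1+|z|)^{2-d}$.

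Let $\rho_n$ be the weight of the $n$-step walks with $\min_iY_i\geq0$.

\begin{lemma}\label{persistence}
We have $\rho_n\leq Cn^{-5/12}$.
\end{lemma}

\begin{proof}
For $r\geq0$ set
\[
\psi_m(r):=E_m\Big[\frac{|Y_m|}{\sqrt m}+2\,;\ \min_{i\leq m}Y_i\geq-r\sqrt m\Big].
\]
This is nondecreasing in $r$ and bounded by a constant. For $r>0$, the invariance principle and the second moment bound show that $\psi_m(r)$ converges to
\[
E\big[\,|B_1|+2\,;\ \min\nolimits_{[0,1]}B\geq-r\,\big],
\]
where $B$ is a one-dimensional Brownian motion with fixed variance. This limit is at most $Cr$. Indeed, the event has probability at most $Cr$, on it $|B_1|\leq(B_1+r)+r$, and $E[B_1+r;\min_{[0,1]}B\geq-r]=r$ by optional stopping.

Fix an integer $k\geq2$. We apply the convergence at the finitely many points $r=i/\sqrt k$, $1\leq i\leq\lceil\sqrt k\rceil$, and use monotonicity. For $r\geq1$ we use boundedness. We find that, for all $m$ large enough depending on $k$,
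\begin{equation}\label{psi}
\psi_m(r)\leq C\,(r+k^{-1/2})\qquad\text{for all }r\geq0,
\end{equation}
with $C$ independent of $k$.

Let $M_n$ be the sum of $x^n(Y_n+\sqrt n)$ over the $n$-step walks with $\min_iY_i\geq0$. Cut a walk that contributes to $M_{kn}$ after $n$ steps, and drop the avoidance between the two parts. Let $y\geq0$ be the height at the cut and let $m=(k-1)n$, so that $\sqrt{kn}\leq2\sqrt m$. By \eqref{psi}, for large $n$ the second part contributes at most
\[
C\big(y+\sqrt m\,\psi_m(y/\sqrt m)\big)\leq C\,(y+\sqrt n).
\]
Hence $M_{kn}\leq CM_n$ for all large $n$, with $C$ independent of $k$. We choose $k$ so that $C\leq k^{1/12}$. Since $\rho_n\leq M_n/\sqrt n$, the claim follows along a sequence $n=n_0k^i$. It extends to all $n$, because $\rho_n\leq C\rho_{n'}$ for $n'\leq n$.
\end{proof}

Consider now an arch whose number of steps lies in $[3n,6n)$. Its first $n$ steps, and its last $n$ steps read backwards, are walks counted by $\rho_n$. Given these two walks, the middle part has at most $4n$ steps and a prescribed vertical displacement.

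Let $R\geq1$. By Hara's bound, the middle parts whose displacement has norm at most $R$ have weight at most $CR$, since we sum $(1+|z|)^{2-d}$ over a hyperplane. By Chebyshev's inequality, the others have weight at most $\sum_{m\leq4n}Cm/R^2\leq Cn^2/R^2$. We take $R=n^{2/3}$. The arches under consideration then have weight at most
\[
C\rho_n^2\,n^{2/3}\leq Cn^{-1/6}.
\]
Summing over $n=2^i$, we see that \eqref{T} holds whenever $2\alpha<1/6$. This completes the proof of Theorem \ref{Thm3}.\hfill$\Box$

\end{document}
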